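\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\PG}{\mathcal P_G}
\newcommand{\up}{\mathbf e_1}

\title[Generic and Unique Shift Embeddings]{Generic and Unique Shift Embeddings for Minimal Amenable Group Actions}
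\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cubical shift, minimal action, generic embedding, automorphism group, uniform Rokhlin property, comparison}

\begin{document}

\begin{abstract}
Let a countably infinite amenable group $G$ act freely on a compact metrizable space $X$, with the uniform Rokhlin property and comparison. Gutman and Liu showed that a generic observable embeds $X$ into $([0,1]^m)^G$ if $\mdim(X,G)<m/2$. For minimal actions we prove that genericity requires no dimension bound and comes with uniqueness. If $X$ embeds at all, then a generic observable embeds it, and any two generic embeddings differ by an automorphism of the cubical shift. For abelian $G$ we prove that every conjugacy between free minimal subsystems of $((0,1)^m)^G$ extends to an automorphism of $([0,1]^m)^G$. Thus such subsystems are never knotted or wild. The proofs replace general position by a reversible computation inside Rokhlin towers, directed by a signal stored above the maximum of the observable.
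\end{abstract}
\maketitle

\section{Introduction}

In 1988 Auslander \cite{Aus} asked whether every minimal homeomorphism of a compact metrizable space is conjugate to a subsystem of the shift on $[0,1]^{\mathbb Z}$. Lindenstrauss and Weiss \cite{LW} gave a negative answer by means of Gromov's mean dimension \cite{Gro}. In the positive direction, Lindenstrauss \cite{Lin} proved that a minimal system of mean dimension less than $m/36$ is embedded into $([0,1]^m)^{\mathbb Z}$ by a generic\footnote{A property of observables is generic if it holds on a dense $G_\delta$ subset of $C(X,[0,1]^m)$ for the uniform topology.} observable. Gutman and Tsukamoto \cite{GT} reached the bound $m/2$, which is optimal by \cite{LT}. Their method gave existence only, and genericity was recovered later by Levin \cite{Lev}.

The same pattern recurred for larger groups. Existence below $m/2$ was proved for $\mathbb Z^k$-actions with the marker property by Gutman, Qiao and Tsukamoto \cite{GQT}, and for free amenable group actions with the uniform Rokhlin property and comparison (URPC) by Naryshkin \cite{Nar}.\footnote{For developments outside this class, see \cite{Mey,Shi}.} Gutman and Liu \cite{GL} then used polynomial perturbations to pass from existence to genericity in Naryshkin's theorem.

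All these genericity theorems rest on a dimension count which fails at $m/2$. Embeddability itself does not stop there: some minimal subsystems of $([0,1]^m)^{\mathbb Z}$ have mean dimension $m$ \cite{JQ}. This leaves two questions. Is generic embeddability really stronger than embeddability? And in how many essentially different ways can a minimal system sit inside a cubical shift?

Write $\Omega=([0,1]^m)^G$, and let $\Aut(\Omega)$ be its group of equivariant homeomorphisms. An observable $f\in C(X,[0,1]^m)$ has the orbit map
\[
 f^G:X\to\Omega,\qquad f^G(x)_g=f(gx),
\]
and $H\in\Aut(\Omega)$ acts on observables by $(Hf)^G=H\circ f^G$. Let $\cE$ be the set of observables with injective orbit map. Recall that an $\eta$-embedding is a continuous map whose fibres have diameter less than $\eta$.

\begin{theoremA}\label{thm:A}
Let a countably infinite amenable group $G$ act freely and minimally on a nonempty compact metric space $X$, with URPC. For every $m\ge1$ the following are equivalent.
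\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For every $\eta>0$ there is an equivariant $\eta$-embedding $X\to\Omega$.
\item There is an equivariant embedding $X\to\Omega$.
\item $\cE$ is a dense $G_\delta$ subset of $C(X,[0,1]^m)$.
\item $\cE$ contains an orbit of $\Aut(\Omega)$ which is comeager in $C(X,[0,1]^m)$.
\end{enumerate}
\end{theoremA}

URPC holds for every free minimal action of an abelian group, and more generally of an FC group, that is, a group with finite conjugacy classes \cite[Corollary~E]{Nar}. For these groups uniqueness is not confined to generic embeddings.

\begin{theoremA}\label{thm:B}
Let $G$ be a countably infinite FC group, for instance $\mathbb Z^k$. Let $Y,Y'\subset((0,1)^m)^G$ be compact free minimal subsystems. Then every conjugacy $\varphi:Y\to Y'$ extends to an automorphism of $([0,1]^m)^G$. If $\varphi$ moves every coordinate by less than $\varepsilon$, the extension can be chosen to move every coordinate by at most $13\varepsilon$.
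\end{theoremA}

Neither theorem has a hypothesis on mean dimension, and to our knowledge both are new for $G=\mathbb Z$. Theorem~\ref{thm:A} turns any existence theorem for these actions into a genericity theorem. For example, together with \cite{Nar} it gives the minimal case of \cite{GL}. It also shows that the system of mean dimension $m$ in \cite{JQ} is embedded into $([0,1]^m)^{\mathbb Z}$ by a generic observable. By (i), an action as in Theorem~\ref{thm:A} embeds into $\Omega$ whenever it is an inverse limit of systems which do. Theorem~\ref{thm:B} shows, in particular, that every automorphism of $Y$ is the restriction of an automorphism of $\Omega$.

The corresponding statements for compacta in $\mathbb R^m$ are false. The dyadic solenoid admits $\eta$-embeddings into the plane for all $\eta$, but no embedding. An arc embeds into the plane, but a transverse self-crossing cannot be perturbed away; for the relation between density of embeddings and dimension of products see \cite{Kra,Spi}. Knots and Antoine's necklace rule out uniqueness. The closest relative of Theorem~\ref{thm:B} is Anderson's extension theorem for homeomorphisms between $Z$-sets of the Hilbert cube \cite{And}. Over finite alphabets, the extension of conjugacies between subsystems was studied by Boyle and Krieger \cite{BK} and by Boyle \cite{Boy}, and periodic points give obstructions there.

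Minimality cannot be dropped from Theorem~\ref{thm:A}, and the open cube cannot be replaced by the closed one in Theorem~\ref{thm:B}; see Subsection~\ref{subsec:hyp}. We do not settle whether every free minimal action of an amenable group has URPC, nor whether Theorem~\ref{thm:B} holds for all the actions in Theorem~\ref{thm:A}.

The key step is Proposition~\ref{prop:plateau}. Call the first coordinate of $[0,1]^m$ the \emph{height}. Truncating the height of an observable just below its maximum loses very little information and creates an open \emph{plateau}. By minimality, every orbit visits the plateau with positive frequency. Anything written above the plateau can be read off from the orbit name, so we obtain a channel of small but positive capacity. We then choose a castle whose remainder is much smaller than this capacity, and record the castle in the channel.

Next we change the observable into a prescribed one, working on one small tile of a tower at a time. The required displacement is computed from the tile and added, at a tiny scale, to a few \emph{scratch levels} whose original values are on record. It is then read back and added to the tile. Both steps are shears. They are therefore invertible on the whole cubical shift, however much information the prescribed observable loses.

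The use of two shears goes back to Klee \cite{Kle}, and scratch space is a standard device of reversible computation \cite{Ben}. Our automorphisms are continuous analogues of marker automorphisms \cite{BLR}. Recording a castle on a small open set by means of comparison is Naryshkin's idea \cite[Section~6]{Nar}, and our Lemma~\ref{lem:record} plays the part of the localization in \cite{GL}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and describes the automorphisms we use. Section~\ref{sec:castles} constructs subdivided castles and their records. Section~\ref{sec:approx} proves two approximation results, assuming Proposition~\ref{prop:plateau}, and deduces Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:plateau} proves Proposition~\ref{prop:plateau}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a countably infinite amenable group with identity $e$, acting on a nonempty compact metric space $(X,\rho)$. The set of invariant Borel probability measures is denoted by $\PG(X)$. Euclidean spaces carry the maximum norm and function spaces the uniform norm. Supports are closed, and $r_+=\max\{r,0\}$.

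\subsection{Basic notation}
Put $I=[0,1]^m$, $I^\circ=(0,1)^m$ and
\[
 \cC=C(X,I),\qquad \cC^\circ=C(X,I^\circ).
\]
Thus $\cC^\circ$ is open and dense in $\cC$. We write $\hgt a$ for the first coordinate of $a\in\mathbb R^m$ and $\up$ for the first basis vector. For $M\in(0,1)$, the \textbf{truncation} $\pi_M:I\to I$ replaces $\hgt a$ by $\min\{\hgt a,M\}$. It is $1$-Lipschitz.

The shift is given by $(gz)_h=z_{hg}$. For a function $f$ on $X$ and $D\subset G$, let $f^D(x)=(f(dx))_{d\in D}$. Set
\[
 \cE_\eta=\{f\in\cC: f^G(x)=f^G(y)\Longrightarrow\rho(x,y)<\eta\}.
\]
By compactness $\cE_\eta$ is open, and $\cE=\bigcap_n\cE_{1/n}$. Each $H\in\Aut(\Omega)$ acts on $\cC$ as a homeomorphism preserving every $\cE_\eta$. Its \textbf{displacement}
\[
 |H|=\sup_{z\in\Omega}\|H(z)_e-z_e\|
\]
satisfies $|H^{-1}|=|H|$ and $|HH'|\le|H|+|H'|$.

\subsection{Uniform Rokhlin property and comparison}
An \textbf{open castle} in a compact $G$-space is a finite family $\{(S_i,V_i)\}$ of finite \textbf{shapes} $S_i\subset G$ and open \textbf{bases} $V_i$ whose \textbf{levels} $sV_i$, $s\in S_i$, are pairwise disjoint. A finite set $S$ is $(E,\alpha)$-\textbf{invariant} if $|\bigcap_{g\in E}gS|>(1-\alpha)|S|$.

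\begin{definition}[Niu \cite{Niu}, Kerr \cite{Ker}]
The action has the \textbf{uniform Rokhlin property} (URP) if, for every finite $E\subset G$ and $\alpha>0$, some open castle with $(E,\alpha)$-invariant shapes satisfies $\mu(\bigcup_iS_iV_i)>1-\alpha$ for all $\mu\in\PG(X)$.

It has \textbf{comparison} if the following holds whenever $B$ is closed, $V$ is open and $\mu(B)<\mu(V)$ for all $\mu\in\PG(X)$: there are open sets $U_1,\dots,U_n$ covering $B$ and $g_1,\dots,g_n\in G$ such that the sets $g_\ell U_\ell$ are pairwise disjoint subsets of $V$.

\textbf{URPC} is the conjunction of these two properties.
\end{definition}

A free minimal action has the marker property, so the following is a special case of \cite[Corollary~E]{Nar}.

\begin{theorem}[Naryshkin]\label{thm:FC}
Every free minimal action of a countably infinite FC group on a compact metrizable space has URPC.
\end{theorem}

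\subsection{Automorphisms directed by a signal}
Let $\sigma:I\to\mathbb R^k$ be continuous. Put $\Sigma=\sigma(I)^G$, and denote the coordinatewise map $\Omega\to\Sigma$ also by $\sigma$. We call $\sigma(z)$ the \textbf{signal} of $z$.

\begin{lemma}\label{lem:gate}
Let $\{(S_i,W_i)\}$ be an open castle in $\Sigma$. For each $i$, let $(\Phi^i_w)_{w\in\Sigma}$ be a jointly continuous family of homeomorphisms of $I^{S_i}$. Assume that each $\Phi^i_w$ preserves the value of $\sigma$ in every coordinate, and that $\Phi^i_w$ is the identity for $w$ outside a compact subset of $W_i$. Then there is $H\in\Aut(\Omega)$ with $\sigma\circ H=\sigma$ such that
\[
 H(z)|_{S_i}=\Phi^i_{\sigma(z)}(z|_{S_i})\qquad\text{if }\sigma(z)\in W_i,
\]
and $H(z)_e=z_e$ if $\sigma(z)$ lies in no level of the castle.
\end{lemma}

\begin{proof}
If $\sigma(z)\in sW_i$ with $s\in S_i$, let $H(z)_e$ be the $s$-coordinate of $\Phi^i_{\sigma(s^{-1}z)}((s^{-1}z)|_{S_i})$. Otherwise let $H(z)_e=z_e$. The compact support assumption makes this continuous in $z$. Put $H(z)_g=H(gz)_e$. Then $H$ is continuous and equivariant, satisfies the stated formulas and preserves the signal. Hence the same construction with the families $(\Phi^i_w)^{-1}$ gives its inverse.
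\end{proof}

The castle may be the single tower $(\{e\},\Sigma)$. In that case we speak of a \textbf{one-site} automorphism.

\section{Subdivided castles and sparse records}\label{sec:castles}

We need towers which are divided into small tiles and a set of scratch levels large enough to hold any one tile. For finite sets $T,D\subset G$ with $e\in D$, write $T^\circ=\{s\in T:Ds\subset T\}$.

\begin{lemma}\label{lem:castle}
Assume URP. Let $D\ni e$ be finite and let $0<\beta<1$. There are an open castle $\{(S_i,V_i)\}_{i=1}^n$, compact sets $K_i\subset V_i$, partitions
\[
 S_i=R_i\sqcup T_{i,1}\sqcup\dots\sqcup T_{i,k_i},\qquad e\in R_i,\quad |T_{i,j}|\le|R_i|,
\]
and a closed set $B\subset X$ with $\mu(B)<\beta$ for all $\mu\in\PG(X)$, such that
\begin{equation}\label{eq:seam}
 X\setminus B\subset\bigcup_{i,j}T_{i,j}^\circ K_i
 \qquad\text{and}\qquad R_iK_i\subset B\quad\text{for all }i.
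\end{equation}
\end{lemma}

We call $B$ the \textbf{seam}.

\begin{proof}
Put $\alpha=\beta/4$. By the tiling theorem of Downarowicz, Huczek and Zhang \cite{DHZ}, $G$ is a disjoint union of right translates of finitely many finite sets $T$ with $|DT\setminus T|<\alpha|T|/|D|$. Each such tile satisfies $|T^\circ|\ge(1-\alpha)|T|$. Let $N$ be the largest size of a tile. Choose a finite symmetric set $E$ with $|E|\ge N/\alpha$ which contains $TT^{-1}$ for every tile $T$. The tile containing $s$ is then a subset of $Es$.

Take the castle given by URP for $(E,\alpha)$, and let $S$ be one of its shapes. More than $(1-\alpha)|S|$ elements $s$ satisfy $Es\subset S$. Hence $|S|\ge N/\alpha$, and the tiles contained in $S$ cover all but at most $\alpha|S|$ of its elements. Discard these tiles one by one until the uncovered part $R$ has at least $N$ elements. Then $|R|\le\max\{\alpha|S|,2N\}\le2\alpha|S|$, so the remaining tiles satisfy $\sum_j|T_j^\circ|\ge(1-3\alpha)|S|$. Replacing the tower $(S,V)$ by $(Sr^{-1},rV)$ for some $r\in R$, we may assume that $e\in R$.

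The closed set $B_\infty=X\setminus\bigcup_{i,j}T^\circ_{i,j}V_i$ now has measure less than $4\alpha=\beta$ for every $\mu\in\PG(X)$. Write $V_i$ as an increasing union of open sets $V_{i,\ell}$ with $\overline{V_{i,\ell}}\subset V_i$. The closed sets $B_\ell=X\setminus\bigcup_{i,j}T^\circ_{i,j}V_{i,\ell}$ decrease to $B_\infty$. The sets $\{\mu:\mu(B_\ell)<\beta\}$ therefore form an increasing open cover of the compact space $\PG(X)$, and one of them is all of $\PG(X)$. For this $\ell$, put $B=B_\ell$ and $K_i=\overline{V_{i,\ell}}$. The inclusion $R_iK_i\subset B$ follows from the disjointness of the levels.
\end{proof}

The next lemma stores the values of a function on a small closed set in an arbitrary nonempty open set.

\begin{lemma}\label{lem:record}
Assume that the action is free and minimal and has comparison. For every nonempty open set $P\subset X$ and every $k\ge1$ there is $\beta\in(0,1)$ with the following property. Let $B$ be closed with $\mu(B)<\beta$ for all $\mu\in\PG(X)$, and let $u:X\to\mathbb R^k$ be continuous. Then there is a continuous $\xi:X\to[0,1]$ with $\supp\xi\subset P\setminus B$ such that, for all $x\in B$ and $y\in X$,
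\[
 \xi^G(x)=\xi^G(y)\quad\Longrightarrow\quad u(x)=u(y).
\]
\end{lemma}

\begin{proof}
By minimality and freeness, the orbit of a point of $P$ meets $P$ in infinitely many points. Hence there are a nonempty open set $V$ and elements $a_0=e,a_1,\dots,a_{k+1}$ such that the sets $a_jV$ are pairwise disjoint subsets of $P$. Finitely many translates of $V$ cover $X$, so $c=\inf_\mu\mu(V)>0$. Put $\beta=c/(k+3)$.

Let $B$ and $u$ be given. After an affine rescaling, $u$ takes values in $[0,\frac12]^k$. The open set $V'=V\setminus\bigcup_ja_j^{-1}B$ satisfies $\mu(V')>\beta>\mu(B)$ for all $\mu\in\PG(X)$. Comparison gives an open cover $U_1,\dots,U_n$ of $B$ with pairwise disjoint translates $g_\ell U_\ell\subset V'$. Choose continuous $\psi_\ell:X\to[0,1]$ supported in $U_\ell$ such that the sets $\{\psi_\ell=1\}$ cover $B$. Define $\xi$ by
\[
 \bigl(\xi(a_jg_\ell x)\bigr)_{j=0}^{k+1}
 =\psi_\ell(x)\Bigl(1,\frac{\ell}{2n},u(x)\Bigr),\qquad x\in U_\ell,
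\]
and let $\xi=0$ elsewhere. The sets $a_jg_\ell U_\ell$ are pairwise disjoint open subsets of $P\setminus B$. Thus $\xi$ is well defined, continuous and supported in $P\setminus B$.

Suppose that $x\in B$ and $\xi^G(x)=\xi^G(y)$, and choose $\ell$ with $\psi_\ell(x)=1$. Then $\xi(g_\ell y)=1$. Only the entry $j=0$ can exceed $\frac12$, so $g_\ell y=g_{\ell'}y'$ for some $\ell'$ and $y'$ with $\psi_{\ell'}(y')=1$. Comparing the entries $j=1$ gives $\ell'=\ell$, and hence $y'=y$. The remaining entries give $u(y)=u(x)$.
\end{proof}

\section{Approximation by automorphisms and generic embeddings}\label{sec:approx}

From now on, except in Subsection~\ref{subsec:hyp}, the action is free and minimal and has URPC. The main theorems follow from two propositions.

\begin{proposition}\label{prop:dense}
If $\cE_\eta$ is nonempty for every $\eta>0$, then $\cE_\eta$ is dense in $\cC$ for every $\eta>0$.
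\end{proposition}

\begin{proposition}\label{prop:approx}
Let $f\in\cE\cap\cC^\circ$ and $f'\in\cC$ satisfy $\|f-f'\|<\varepsilon$, and let $\delta>0$. Then every neighbourhood of $f$ contains an observable $\tilde f$ such that $\|H\tilde f-f'\|<\delta$ for some $H\in\Aut(\Omega)$ with $|H|\le12\varepsilon$. If $G$ is an FC group, one can take $\tilde f=f$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B} given these propositions]
Call $f\in\cC$ \textbf{flexible} if, for every $\varepsilon>0$, the closure of $\{Hf:|H|\le12\varepsilon\}$ contains the open $\varepsilon$-ball around $f$. We first show, by the usual back-and-forth argument, that for flexible $f$ and $f'$,
\begin{equation}\label{eq:backforth}
 \|f-f'\|<\varepsilon\quad\Longrightarrow\quad Hf=f'\text{ for some }H\text{ with }|H|\le13\varepsilon.
\end{equation}

Put $d(H,H')=\sup_z\|H(z)_e-H'(z)_e\|$. For fixed $J\in\Aut(\Omega)$, uniform continuity gives $d(JH,J)\to0$ as $|H|\to0$. Moreover $d((JH)^{-1},J^{-1})=|H|$.

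Start with $J=J'=\mathrm{id}$ and $\varepsilon_1=\varepsilon$. At step $n$ we are given $J,J'$ with $\|f-J^{-1}J'f'\|<\varepsilon_n$. Choose $0<\varepsilon_{n+1}\le2^{-n}\varepsilon/12$ so that $d(J'H',J')<2^{-n}$ whenever $|H'|\le12\varepsilon_{n+1}$. Since $f$ is flexible, there is $H$ with $|H|\le12\varepsilon_n$ for which $Hf$ is so close to $J^{-1}J'f'$ that
\[
 \|f'-(J')^{-1}JHf\|<\varepsilon_{n+1}.
\]
Replace $J$ by $JH$, and continue with the roles of $(f,J)$ and $(f',J')$ exchanged.

The two resulting sequences of automorphisms are $d$-Cauchy, and so are the sequences of their inverses. They therefore converge to automorphisms $J_\infty$ and $J'_\infty$. These satisfy $J_\infty f=J'_\infty f'$ and $|J_\infty|+|J'_\infty|\le12\sum_n\varepsilon_n\le13\varepsilon$, which proves \eqref{eq:backforth}.

For Theorem~\ref{thm:B}, take $X=Y$, which has URPC by Theorem~\ref{thm:FC}. The observables $f(y)=y_e$ and $f'(y)=\varphi(y)_e$ are flexible by Proposition~\ref{prop:approx}. The automorphism given by \eqref{eq:backforth} extends $\varphi$.

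In Theorem~\ref{thm:A}, the implications (iv)$\Rightarrow$(ii)$\Rightarrow$(i) are immediate. Every continuous equivariant map $X\to\Omega$ is an orbit map, so (i)$\Rightarrow$(iii) follows from Proposition~\ref{prop:dense} and the Baire category theorem.

Assume (iii). Let $f'$ range over a countable dense subset of $\cC$, and let $\varepsilon,\delta$ range over the positive rationals. Consider the set of $f$ in the open $\varepsilon$-ball around $f'$ such that $\|Hf-f'\|<\delta$ for some $H$ with $|H|\le12\varepsilon$. This set is open. It is dense in the ball by Proposition~\ref{prop:approx}, because $\cE\cap\cC^\circ$ is dense. Its complement in the ball is therefore nowhere dense. An observable lying in none of these countably many complements is flexible. Thus the flexible members of $\cE$ form a comeager set, which lies in a single orbit by \eqref{eq:backforth}. This proves (iv).
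\end{proof}

It remains to prove the two propositions. We first treat observables which share a plateau, then observables which nearly agree at a point of maximal height, and finally the general case.

\subsection{Observables with a common plateau}

\begin{proposition}\label{prop:plateau}
Let $M\in(0,1)$, and let $f_0,f_1\in\cC^\circ$ have heights at most $M$ and satisfy $\|f_0-f_1\|<\varepsilon$. Assume that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $f_0=f_1$ and $\hgt f_0=M$ on a nonempty open set $P$;
\item $f_1=F\circ f_0^D$ for a finite set $D\ni e$ and a continuous $F:I^D\to\mathbb R^m$.
\end{enumerate}
Then for every $\delta>0$ there are a continuous $t:X\to[0,\delta]$ supported in $P$, with $f_0+t\up\in\cC^\circ$, and $H\in\Aut(\Omega)$ such that
\[
 |H|\le3\varepsilon\qquad\text{and}\qquad\|H(f_0+t\up)-f_1\|\le\delta.
\]
\end{proposition}

The proof is given in Section~\ref{sec:plateau}. The next lemma shows that the truncation and the perturbation $t$ can themselves be approximated by automorphisms, provided that $t$ is determined by the truncated orbit name.

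\begin{lemma}\label{lem:write}
Let $f\in\cC^\circ$ and $0<M<\max\hgt f\le M+\gamma<1$, and put $f_0=\pi_M\circ f$. Let $t:X\to[0,\gamma]$ be continuous, constant on the fibres of $f_0^G$, and zero where $\hgt f_0<M$. Then $f_0+t\up$ lies in the closure of $\{Hf:|H|\le2\gamma\}$.
\end{lemma}

\begin{proof}
Let $\theta>0$ be small. Consider the piecewise linear homeomorphism of $[0,1]$ which fixes $[0,M]\cup\{1\}$ and sends $\max\hgt f$ to $M+\theta$. Applied to the height of every coordinate, it gives an automorphism $H_\theta$ with $|H_\theta|\le\gamma$, and $H_\theta f\to f_0$ as $\theta\to0$.

By the Tietze theorem, $t=t'\circ f_0^G$ for a continuous $t':\Omega\to[0,\gamma]$. Take $\sigma=\pi_{M-\theta}$, so that $\Sigma\subset\Omega$. For $w\in\Sigma$, let $\Phi_w$ act on the height by the piecewise linear homeomorphism which fixes $[0,M-\theta]\cup\{1\}$ and sends $M$ to $M+t'(w)$. It preserves $\sigma$ and moves points by at most $t'(w)$. Lemma~\ref{lem:gate} gives a one-site automorphism $H'_\theta$ with $|H'_\theta|\le\gamma$.

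As $\theta\to0$, the functions $t'\circ\sigma\circ f_0^G$ converge uniformly to $t$. Considering separately the points where $\hgt f_0=M$ and the remaining points, where $t=0$, we obtain $H'_\theta f_0\to f_0+t\up$. The lemma follows because each $H'_\theta$ acts continuously on $\cC$.
\end{proof}

\subsection{Observables which nearly agree at a peak}

\begin{proposition}\label{prop:peak}
Let $f,f'\in\cC^\circ$, $x_0\in X$ and $\varepsilon,\delta>0$. Assume that
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $\|f-f'\|<\varepsilon$;
\item $f^G(x)=f^G(y)$ implies $\|f'(x)-f'(y)\|<\delta$;
\item $\hgt f$ attains its maximum at $x_0$, and
\[
 \|f'(x_0)-f(x_0)\|<\delta,\qquad\max\hgt f'<\hgt f(x_0)+\delta.
\]
\end{enumerate}
Then every neighbourhood of $f$ contains an observable $\tilde f$ such that $\|H\tilde f-f'\|<5\delta$ for some $H$ with $|H|\le4\varepsilon$. If $G$ is an FC group and $f\in\cE$, one can take $\tilde f=f$.
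\end{proposition}

By reflecting the first coordinate of the cube, we obtain the analogous statement for minima.

\begin{proof}
By (b) and compactness, there are a finite set $D\ni e$ and $r>0$ such that $\|f^D(x)-f^D(y)\|<r$ implies $\|f'(x)-f'(y)\|<\delta$. Cover $f^D(X)$ by finitely many open $r$-balls with centres $f^D(y_\ell)$. Take a partition of unity on $I^D$ subordinate to these balls and to the complement of $f^D(X)$. Using it to average the values $f'(y_\ell)$, and an arbitrary point of $I^\circ$ on the complement, we obtain a continuous $F':I^D\to I^\circ$ with $\|F'\circ f^D-f'\|<\delta$.

Choose $M<\hgt f(x_0)$ so close to $\hgt f(x_0)$ that $f_0=\pi_M\circ f$ satisfies
\begin{gather*}
 \|F'\circ f_0^D-f'\|<\delta,\qquad\|f_0-f'\|<\varepsilon,\\
 \|f_0(x_0)-f'(x_0)\|<\delta,\qquad\max\hgt f'<M+\delta.
\end{gather*}
Put $v=\pi_M\circ F'\circ f_0^D-f_0$. Since $\pi_M$ is $1$-Lipschitz and fixes the values of $f_0$,
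\[
 \|v\|<\varepsilon+\delta,\qquad\|v(x_0)\|<2\delta,\qquad\|f_0+v-f'\|<2\delta.
\]
Define
\[
 f_1(x)=f_0(x)+\Bigl(1-\frac{2\delta}{\|v(x)\|}\Bigr)_+v(x),
\]
where the last term is zero if $v(x)=0$. Then $f_1$ is a continuous function of $f_0^D$. Its values lie between those of $f_0$ and $f_0+v$, so $f_1\in\cC^\circ$ and $\hgt f_1\le M$. Moreover $\|f_1-f_0\|<\varepsilon$ and $\|f_1-f'\|<4\delta$. On the open neighbourhood
\[
 P=\{x:\hgt f(x)>M,\ \|v(x)\|<2\delta\}
\]
of $x_0$ we have $f_1=f_0$ and $\hgt f_0=M$. Proposition~\ref{prop:plateau} now gives $\tilde f=f_0+t\up$ and $H$ with $|H|\le3\varepsilon$ and $\|H\tilde f-f'\|<5\delta$. Both $\hgt f(x_0)-M$ and $\|t\|$ can be taken arbitrarily small, which proves the first assertion.

Suppose now that $G$ is an FC group and $f\in\cE$. We shall find $t$ on the factor generated by $f_0$. To make this factor free, we first arrange that $\hgt f$ has a unique minimum point.

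Choose a minimum point $x_1\ne x_0$ of $\hgt f$, and put $z_j=f^G(x_j)$ for $j=0,1$. Enumerate $G=\{g_1,g_2,\dots\}$ and set
\[
 \rho'(z,z')=\sum_n2^{-n}\|z_{g_n}-z'_{g_n}\|,\qquad
 \phi(z)=\frac{\rho'(z,z_1)}{\rho'(z,z_0)+\rho'(z,z_1)}.
\]
Since $z_0\ne z_1$, the function $\phi:\Omega\to[0,1]$ is continuous and is Lipschitz for the supremum metric. It equals $1$ only at $z_0$ and vanishes only at $z_1$. Let $\lambda:[0,1]\to[0,1]$ be Lipschitz, zero near $0$ and $1$, and equal to $1$ on the range of $\hgt f$. Define
\[
 H_0(z)_g=z_g+\theta\,\lambda(\hgt z_g)\,\phi(gz)\,\up.
\]

For small $\theta>0$ this is a continuous equivariant self-map of $\Omega$, and $H_0-\mathrm{id}$ is $\frac12$-Lipschitz for the supremum metric. Hence $H_0$ is injective. Given $z'\in\Omega$, compose $z\mapsto z'-(H_0(z)-z)$ with the coordinatewise nearest-point retraction onto $\Omega$. This contraction has a fixed point $z$. If the retraction changed the coordinate $g$ at this point, then $\hgt z_g\in\{0,1\}$. The coordinate being retracted would then be $z'_g\in I$, a contradiction. Thus $H_0(z)=z'$, and $H_0\in\Aut(\Omega)$ with $|H_0|\le\theta$.

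For small $\theta\le\varepsilon/2$, the observable $H_0f=f+\theta(\phi\circ f^G)\up$ still satisfies (a)--(c), and $x_1$ is the only minimum point of its height. Replace $f$ by $H_0f$, and construct $f_0$ and $f_1$ as above with $M>\hgt f(x_1)$.

The factor $Y=f_0^G(X)$ is minimal. If $g$ fixes $f_0^G(x_1)$, then $f_0(gx_1)=f_0(x_1)$, so $gx_1=x_1$ and $g=e$. Consequently, for $g\ne e$, the union of the fixed-point sets in $Y$ of the finitely many conjugates of $g$ is a proper closed invariant set. It is therefore empty. Thus $Y$ is free, and it has URPC by Theorem~\ref{thm:FC}.

Both $f_0$ and $f_1$ descend to $Y$. The closed subset of $Y$ on which $f_0=f_1$ and $\hgt f_0=M$ contains the image of $P$. Finitely many of its translates cover $Y$, so it has nonempty interior. Applying Proposition~\ref{prop:plateau} on $Y$, we obtain $t$ and $H$ as before, with $t$ now constant on the fibres of $f_0^G$. Take $\hgt f(x_0)-M$ and $\|t\|$ small. By Lemma~\ref{lem:write}, $f_0+t\up$ is then a limit of observables $H'f$ with $|H'|\le\varepsilon/2$. One of them satisfies $\|HH'f-f'\|<5\delta$, and $|HH'H_0|\le4\varepsilon$.
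\end{proof}

\subsection{Proofs of the main propositions}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Let $f'\in\cC^\circ$ and $\eta,\delta>0$. Decreasing $\eta$, we may assume that $\rho(x,y)<\eta$ implies $\|f'(x)-f'(y)\|<\delta$. Take $q\in\cE_\eta$ and a maximum point $y_0$ of $\hgt q$. By minimality there is $g\in G$ such that $x_0=g^{-1}y_0$ satisfies $\hgt f'(x_0)>\max\hgt f'-\delta$. For small $c>0$, the observable
\[
 f(x)=f'(x_0)+c\,\bigl(q(gx)-q(y_0)\bigr)
\]
belongs to $\cC^\circ$. The maps $f^G$ and $q^G$ have the same fibres. Hence $f\in\cE_\eta$, and (a)--(c) of Proposition~\ref{prop:peak} hold with $\varepsilon=1$. Since $\cE_\eta$ is open, we obtain $\tilde f\in\cE_\eta$ and $H$ with $\|H\tilde f-f'\|<5\delta$. Finally, $H\tilde f\in\cE_\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
We move $f$ twice, keeping first a highest point and then a lowest point nearly fixed.

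After a small perturbation we may assume that $f'\in\cC^\circ$ and that $\hgt f'$ is nonconstant. Truncating slightly from above and below, we may also assume that $\hgt f'$ attains each of its extreme values on a nonempty open set, hence at infinitely many points. At least one of the inequalities $\min\hgt f'<\max\hgt f$ and $\max\hgt f'>\min\hgt f$ holds. By reflection we may assume the first. Write
\[
 M'=\min\hgt f'<M=\max\hgt f=\hgt f(x_0).
\]

Choose a continuous $\psi:X\to[0,1]$ with $\psi(x_0)=1$ which vanishes at some minimum point of $\hgt f'$ and is supported in $\{x:\|f(x)-f(x_0)\|<\varepsilon\}$. Put
\[
 f_*=\psi\cdot f(x_0)+(1-\psi)\cdot(\pi_M\circ f').
\]
Then $\|f_*-f\|<\varepsilon$, $f_*(x_0)=f(x_0)$ and $\hgt f_*\le M$. The minimum of $\hgt f_*$ is $M'$, and $f_*=f'$ wherever it is attained. By compactness, $f_*$ therefore has an open neighbourhood $\mathcal U\subset\cC^\circ$ with the following property. Every $f_2\in\mathcal U$ satisfies $\|f_2-f'\|<2\varepsilon$, and at every minimum point $x$ of $\hgt f_2$,
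\begin{equation}\label{eq:bottom}
 \|f_2(x)-f'(x)\|<\delta/5,\qquad M'>\hgt f_2(x)-\delta/5.
\end{equation}

Let $\mathcal V$ be an open neighbourhood of $f$. Proposition~\ref{prop:peak} applies to $f$ and $f_*$ with arbitrarily small tolerance. It gives $\hat f\in\mathcal V$ and $H_1$ with $|H_1|\le4\varepsilon$ and $H_1\hat f\in\mathcal U$. Since $\cE\ne\emptyset$, Proposition~\ref{prop:dense} shows that $\cE$ is dense, so we may take $\hat f\in\cE$.

By \eqref{eq:bottom}, the version of Proposition~\ref{prop:peak} for minima applies to $H_1\hat f\in\cE$ and $f'$. It gives an element $H_1\tilde f$ of the neighbourhood $H_1\mathcal V$ of $H_1\hat f$, and $H_2$ with $|H_2|\le8\varepsilon$, such that $\|H_2H_1\tilde f-f'\|<\delta$. Put $H=H_2H_1$. If $G$ is an FC group, neither application requires a perturbation, and $\tilde f=\hat f=f$.
\end{proof}

\subsection{The role of the hypotheses}\label{subsec:hyp}

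\begin{remark}
Without minimality, (ii) does not imply (iii) in Theorem~\ref{thm:A}. Let $\mathbb Z_3$ be the group of $3$-adic integers, and let
\[
 X=\bigl\{(\omega,z)\in\mathbb Z_3\times[0,1]^{\mathbb Z}:z_n=\tfrac12\text{ whenever }\omega+n\in3\mathbb Z_3\bigr\}.
\]
Let $T$ add $1$ to $\omega$ and shift $z$. This system extends an odometer, so it is free and has the marker property. It therefore has URPC by \cite[Corollary~E]{Nar}. Fix a continuous injection $c:\mathbb Z_3\to[\frac23,1]$. The observable equal to $c(\omega)$ for $\omega\in3\mathbb Z_3$, and to $z_0/3$ otherwise, embeds $X$ into $[0,1]^{\mathbb Z}$.

Now let $f$ be within $\frac14$ of the observable $z_0$. For $t\in[0,1]^{\mathbb Z}$ define $x=(0,z)$ and $y=(1,z')$ by $(z_n,z'_n)=(\frac12,t_n)$ if $3\mid n$, and $(z_n,z'_n)=(t_n,\frac12)$ otherwise. Then
\[
 f(T^nx)-f(T^ny)=\pm\bigl(t_n-\tfrac12+r_n(t)\bigr),
\]
where $r_n$ is continuous and $|r_n|\le\frac12$. The self-map $t\mapsto(\frac12-r_n(t))_n$ of the Hilbert cube has a fixed point. For this $t$, the distinct points $x$ and $y$ have the same orbit name, so $f\notin\cE$.
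\end{remark}

\begin{remark}
Theorem~\ref{thm:B} fails for the closed cube. Let $G=\mathbb Z$. An automorphism of $\Omega$ restricts to a homeomorphism of the cube of $n$-periodic points. It thus preserves the class of periodic orbits having a coordinate in $\partial I$. If a minimal subsystem $Y$ has a coordinate in $\partial I$, then closing up long recurrent blocks shows that every neighbourhood of $Y$ contains such an orbit. The open set $\{z:z_0\in I^\circ\}$ contains none. Hence no automorphism carries $Y$ into $(I^\circ)^{\mathbb Z}$, although $Y$ has a conjugate copy there.
\end{remark}

\section{Proof of Proposition~\ref{prop:plateau}}\label{sec:plateau}

We write a record of the seam above the plateau. One automorphism then produces the required values off the seam, and a second corrects them on the seam. Both are directed by the record and leave it unchanged.

\subsection{Recording the seam}
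Choose a closed box $Q\subset I^\circ$ which contains the values of $f_0$ and $f_1$ and whose top face has height $M$. Fix $0<\tau\le\min\{\varepsilon,\delta/4\}$ so small that the closed $3\tau$-neighbourhood of $Q$ lies in $I^\circ$. For $a\in I$ put
\[
 \sigma(a)=(\hgt a-M-2\tau)_+,\qquad
 \kappa(a)=\min\Bigl\{1,\Bigl(2-\frac{\operatorname{dist}(a,Q)}{\tau}\Bigr)_+\Bigr\},
\]
and let $\Sigma=\sigma(I)^G$. The set $\{\kappa>0\}$ is an open box on which $\sigma$ vanishes. Any homeomorphism of $I$ which fixes $\{\kappa=0\}$ pointwise therefore preserves both this box and $\sigma$.

Let $\beta$ be given by Lemma~\ref{lem:record} for $P$ and $k=2m+2$. Apply Lemma~\ref{lem:castle} to $D$ and $\beta$, and keep its notation. Choose continuous $\psi_i:X\to[0,1]$ equal to $1$ on $K_i$ and supported in $V_i$. Let $\xi$ be the function given by Lemma~\ref{lem:record} for the seam $B$ and
\[
 u=\Bigl(f_0,\ f_1,\ \sum_i\psi_i,\ \sum_ii\,\psi_i\Bigr).
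\]
Choose a continuous $b:X\to[0,1]$ equal to $1$ on $\supp\xi$ and supported in $P\setminus B$. Set
\[
 t=\tau(2b+\xi),\qquad\tilde f=f_0+t\up,\qquad p=\sigma\circ\tilde f^G:X\to\Sigma.
\]
Then $0\le t\le3\tau$, $\supp t\subset P\setminus B$ and $\tilde f\in\cC^\circ$. Moreover,
\[
 \pi_M\circ\tilde f=f_0,\qquad\sigma\circ\tilde f=\tau\xi.
\]
Consequently, for all $x\in B$ and $y\in X$,
\begin{equation}\label{eq:read}
 p(x)=p(y)\quad\Longrightarrow\quad u(x)=u(y).
\end{equation}

We draw two conclusions. First, by \eqref{eq:read} and the Tietze theorem, there are continuous maps $\bar f_0,\bar f_1:\Sigma\to Q$ with
\[
 \bar f_0\circ p=f_0\quad\text{and}\quad\bar f_1\circ p=f_1\qquad\text{on }B.
\]

Second, the bases $V_i$ are pairwise disjoint and $K_i\subset B$, because $e\in R_i$. If $p(y)\in p(K_i)$, the last two components of $u$ therefore show that $y\in V_i$. It follows that the compact sets $s\,p(K_i)$, $s\in S_i$, are pairwise disjoint. Indeed, let $x\in K_i$, $x'\in K_{i'}$, $s\in S_i$ and $s'\in S_{i'}$ satisfy $s\,p(x)=s'p(x')$. Then $s^{-1}s'x'\in V_i$, so $sV_i$ meets $s'V_{i'}$ and $(i,s)=(i',s')$.

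We can thus choose open sets $W_i\supset p(K_i)$ such that $\{(S_i,W_i)\}$ is an open castle in $\Sigma$. Let $\chi_i:\Sigma\to[0,1]$ be continuous, equal to $1$ on $p(K_i)$ and supported in $W_i$.

\subsection{The computation inside a tower}
For $v\in\mathbb R^m$, let $A_v:I\to I$ be the time-one map of the Lipschitz vector field $a\mapsto\kappa(a)v$. This homeomorphism depends continuously on $v$, fixes $\{\kappa=0\}$ and moves points by at most $\|v\|$. By convexity,
\begin{equation}\label{eq:translate}
 A_v(a)=a+v\qquad\text{if $a$ and $a+v$ are within $\tau$ of $Q$.}
\end{equation}
Let $\clip:\mathbb R^m\to[-\varepsilon,\varepsilon]^m$ be the coordinatewise nearest-point retraction.

Fix a tower and omit its index $i$, so that $S=R\sqcup T_1\sqcup\dots\sqcup T_k$. Choose injections $\iota_j:T_j^\circ\to R$. Put $\theta=\tau/(2\varepsilon)\le\frac12$ and $\lambda_j=\theta^{\,k+1-j}$. Then
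\begin{equation}\label{eq:scales}
 \varepsilon\sum_{j=1}^k\lambda_j\le\tau,\qquad
 \varepsilon\sum_{j'<j}\lambda_{j'}\le\tau\lambda_j.
\end{equation}
For $\zeta\in I^S$ and $s\in T_j^\circ$, define
\[
 v_s(\zeta)=\clip\Bigl(F\bigl((\pi_M\zeta_{ds})_{d\in D}\bigr)-\pi_M\zeta_s\Bigr).
\]
This vector depends only on $\zeta|_{T_j}$.

For $w\in\Sigma$, let $\Phi_w:I^S\to I^S$ be the result of performing the following two operations for $j=1$, then for $j=2$, and so on up to $j=k$.
\begin{enumerate}[leftmargin=3em]
\item[(W$_j$)] For every $s\in T_j^\circ$, with $r=\iota_j(s)$, replace $\zeta_r$ by $A_v(\zeta_r)$, where
\[
 v=\chi(w)\,\lambda_j\,v_s(\zeta).
\]
\item[(R$_j$)] For every $s\in T_j^\circ$, with $r=\iota_j(s)$, replace $\zeta_s$ by $A_v(\zeta_s)$, where
\[
 v=\chi(w)\,\clip\bigl(\lambda_j^{-1}(\zeta_r-\bar f_0(rw))\bigr).
\]
\end{enumerate}
In each operation the vectors $v$ depend only on $w$ and on coordinates which that operation leaves unchanged. Each operation is therefore a homeomorphism of $I^S$. It depends continuously on $w$, preserves $\sigma$ in every coordinate, and is the identity if $\chi(w)=0$.

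A coordinate outside $R$ is moved at most once, and by at most $\varepsilon$. By \eqref{eq:scales}, a coordinate in $R$ is moved by at most $\tau\le\varepsilon$ in total. Applying Lemma~\ref{lem:gate} to all the towers, we obtain $H_1\in\Aut(\Omega)$ with $|H_1|\le\varepsilon$. Put $f_2=H_1\tilde f$. We claim that
\begin{equation}\label{eq:offseam}
 \|f_2(y)-f_1(y)\|\le4\tau\qquad(y\in X\setminus B).
\end{equation}

By \eqref{eq:seam}, we have $y=sx$ with $x\in K$ and $s\in T_j^\circ$ for some tower. We follow the computation with $w=p(x)$, so that $\chi(w)=1$, starting from $\zeta=\tilde f^S(x)$.

Let $r=\iota_j(s)$. Since $rx\in B$, the initial value of $\zeta_r$ is $f_0(rx)=\bar f_0(rw)\in Q$. By \eqref{eq:scales} and \eqref{eq:translate}, every operation on this coordinate is an exact translation. When (W$_j$) is performed, the coordinates in $T_j$ still have their initial values. Since $\pi_M\circ\tilde f=f_0$, the vector $v_s(\zeta)$ equals $f_1(y)-f_0(y)$ at that moment. Immediately after (W$_j$), the second inequality in \eqref{eq:scales} thus gives
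\[
 \bigl\|\lambda_j^{-1}(\zeta_r-\bar f_0(rw))-(f_1(y)-f_0(y))\bigr\|\le\tau.
\]
The map $\clip$ is $1$-Lipschitz and fixes $f_1(y)-f_0(y)$. Hence
\[
 f_2(y)=A_v(\tilde f(y))\qquad\text{with}\qquad\|v-(f_1(y)-f_0(y))\|\le\tau.
\]

If $y\notin P$, then $\tilde f(y)=f_0(y)\in Q$, and $f_0(y)+v$ is within $\tau$ of $f_1(y)\in Q$. In this case \eqref{eq:translate} gives $\|f_2(y)-f_1(y)\|\le\tau$. If $y\in P$, then $f_1(y)=f_0(y)$. In this case $\|v\|\le\tau$ and $\|f_2(y)-f_1(y)\|\le\tau+t(y)\le4\tau$. This proves \eqref{eq:offseam}.

\subsection{Correcting the seam}
The automorphism $H_1$ preserves signals, so $\sigma\circ f_2^G=p$. On $B$ we have $\tilde f=f_0$, and hence
\begin{equation}\label{eq:onseam}
 \kappa(f_2(x))>0\quad\text{and}\quad\|f_2(x)-f_1(x)\|<2\varepsilon\qquad(x\in B).
\end{equation}
Consider the compact set
\[
 Z=\{y\in X:\|\bar f_1(p(y))-f_1(y)\|\ge\tau\}.
\]
By \eqref{eq:read}, the sets $p(Z)$ and $p(B)$ are disjoint. Choose a continuous $\chi_0:\Sigma\to[0,1]$ equal to $1$ on $p(B)$ and to $0$ on $p(Z)$.

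For $L>0$ and $w\in\Sigma$, let $\Psi_w:I\to I$ be the time-$L\chi_0(w)$ map of the Lipschitz vector field
\[
 a\longmapsto\kappa(a)\,\bigl(2\varepsilon-\|a-\bar f_1(w)\|\bigr)_+\,\bigl(\bar f_1(w)-a\bigr).
\]
It fixes $\{\kappa=0\}$, and it moves each point along the segment towards $\bar f_1(w)$ by at most $2\varepsilon$. Lemma~\ref{lem:gate} gives a one-site automorphism $H_2$ with $|H_2|\le2\varepsilon$ and
\[
 (H_2f_2)(y)=\Psi_{p(y)}(f_2(y)).
\]

For $x\in B$ we have $\bar f_1(p(x))=f_1(x)$. By \eqref{eq:onseam}, the scalar factor of the vector field is positive on the whole segment from $f_2(x)$ to $f_1(x)$. By compactness it has a positive lower bound on these segments, independent of $x\in B$. For large $L$ we therefore have $\|H_2f_2-f_1\|\le\tau$ on $B$.

Let $y\notin B$. If $\chi_0(p(y))=0$, then $f_2(y)$ is not moved. Otherwise $y\notin Z$, and $f_2(y)$ moves towards a point within $\tau$ of $f_1(y)$. In both cases \eqref{eq:offseam} and convexity give $\|(H_2f_2)(y)-f_1(y)\|\le4\tau$.

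Thus $H=H_2H_1$ satisfies $|H|\le3\varepsilon$ and $\|H\tilde f-f_1\|\le4\tau\le\delta$. This proves Proposition~\ref{prop:plateau}, and with it Theorems~\ref{thm:A} and~\ref{thm:B}. \qed

\end{document}
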